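\documentclass{article}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[inline]{enumitem}
\usepackage[left=3.7cm, right=3.7cm, top=3.7cm, bottom=4.2cm]{geometry}
\usepackage[french, english]{babel}


\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{notat}{Notation}

\def\id{\operatorname{id}}
\def\Hom{\operatorname{Hom}}
\def\Spec{\operatorname{Spec}}
\def\Gal{\operatorname{Gal}}
\def\Lie{\operatorname{Lie}}
\def\Der{\operatorname{Der}}
\def\Ad{\operatorname{Ad}}
\def\Fr{\operatorname{Fr}}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\BA{\mathbf A}
\def\BB{\mathbf B}
\def\BG{\mathbf G}
\def\BH{\mathbf H}
\def\BL{\mathbf L}
\def\BM{\mathbf M}
\def\BN{\mathbf N}
\def\BT{\mathbf T}
\def\BZ{\mathbf Z}
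\def\Gad{\mathbf G_{\rm ad}}
\def\cB{\mathcal B}

\title{Integrability of Iterative Derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent A truncated iterative derivation on a field is an action of a Frobenius kernel of a formal group. We use descent to decide when such actions extend to the whole formal group. This answers a question of Hoffmann and Kowalski for every one-dimensional formal group over a perfect field. For a connected algebraic group over an algebraically closed field of characteristic $p$, all free actions extend if and only if $p$ is not a torsion prime.
\end{abstract}

\begin{otherlanguage}{french}
\begin{abstract}
\noindent Une d\'erivation it\'erative tronqu\'ee sur un corps est une action d'un noyau de Frobenius d'un groupe formel. La descente permet de d\'ecider quand de telles actions se prolongent au groupe formel tout entier. On r\'epond ainsi \`a une question de Hoffmann et Kowalski pour tout groupe formel de dimension un sur un corps parfait. Pour un groupe alg\'ebrique connexe sur un corps alg\'ebriquement clos de caract\'eristique $p$, toutes les actions libres se prolongent si et seulement si $p$ n'est pas un nombre premier de torsion.
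\end{abstract}
\end{otherlanguage}

\section{Introduction}

In characteristic $0$ every derivation $D$ can be exponentiated. In characteristic $p$ the operators $D^n/n!$ are additional data, which form an iterative Hasse-Schmidt derivation, and one has to ask whether they exist. Matsumura \cite{Mat} proved that on a field they exist as soon as $D^p=0$. The rule for composing these operators is that of the additive formal group, and it can be replaced by any formal group law $F$. The multiplicative law, which corresponds to $D^p=D$, was treated by Tyc \cite{Tyc}. Hoffmann and Kowalski \cite{HK1} extended both theorems to the Frobenius kernels $F[m]$ of arbitrary level, the additive case being implicit in work of Ziegler \cite{Zi}. They then asked \cite[Question 1.1]{HK2}:
\begin{quote}
Given a formal group law $F$, does every $F[m]$-derivation on a field $K$ expand to an $F$-derivation on $K$?
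\end{quote}
The same note contains a non-integrability result on the projective line. A formal group can act on $k(t)$ without acting on $\mathbb P^1$, however, and it is fields that concern us here.

A small example shows what can go wrong. Over $\F_2$, take the law
\begin{equation}\label{circle}
F(X,Y)=\frac{X+Y+XY}{1+XY}.
\end{equation}
It agrees with the multiplicative law modulo $(X^2,Y^2)$, so $D_1=t\frac{d}{dt}$ is an $F[1]$-derivation on $\F_2(t)$. The next component $D_2$ of an expansion would commute with $D_1$ and satisfy $D_2^2=D_1+D_2$. The first condition gives $D_2(t)=tf(u)$ with $u=t^2$. The second then reads
\begin{equation}\label{riccati}
f^2+f+u\,\frac{df}{du}=1 .
\end{equation}
A solution cannot have a pole at $u=0$, and its value there would be a root of $x^2+x+1$. So \eqref{riccati} has no solution in $\F_2(u)$, although it has a constant one over $\F_4$.

We shall see that in dimension one every failure is of this arithmetic kind. Over a perfect field, the answer to the question is positive for $F$ unless $F$ has height one and its Galois character $\chi_F$ satisfies $\chi_F^{p-1}\neq 1$. In that case it is negative (Theorem \ref{dimone}). Thus Matsumura's theorem holds for every one-dimensional law over an algebraically closed field, and it fails for every ordinary elliptic curve over a finite field.

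In higher dimension we consider free actions, as in \cite{Zi} and \cite{Ho}. Hoffmann \cite{Ho} showed that for an algebraic group $\BG$ these can be integrated in the presence of a ``canonical $\BG$-basis,'' and he constructed such bases for certain groups. Gouthier \cite{Go} extended generically free rational actions of Frobenius kernels of commutative unipotent infinitesimal groups. Her theorem contains the unipotent case of our Theorem \ref{comm} for finitely generated fields. Our main result, Theorem \ref{main}, treats all connected algebraic groups over an algebraically closed field. All free actions of the Frobenius kernels of $\BG$ on fields can be integrated exactly when $p$ is not a torsion prime of $\BG$. For linear groups, the same condition decides whether the equivariant embeddings $k(\BG)\to K$ that underlie canonical bases always exist.

A field with a free action of $F[m]$ is a torsor over its constants. We show in Section \ref{descent} that expanding the action amounts to lifting this torsor through the Frobenius map. For algebraic groups we then adapt two known techniques to characteristic $p$. One is the reduction of torsors to finite subgroups, due to Chernousov, Gille and Reichstein \cite{CGR}. The other is the use of non-toral abelian subgroups to produce non-split torsors, as in \cite{RY} and \cite{GR}.

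\section{Iterative derivations}

\subsection{Formal groups and their Frobenius kernels}

\begin{notat}
Throughout, $k$ is a perfect field of characteristic $p>0$, and all fields are extensions of $k$. Torsors and cohomology are taken in the flat topology. We write $X^{(p^j)}$, $j\in\Z$, for the Frobenius twists of a $k$-group or formal group $X$, and $\Fr^j\colon X\to X^{(p^j)}$, $j \geq 0$, for the relative Frobenius. If $f$ is a homomorphism of groups, $f_*$ denotes the induced operation on torsors.
\end{notat}

Let $F$ be a formal group law of dimension $e$ over $k$, not necessarily commutative, with coordinates $T=(T_1,\dots,T_e)$. The kernel of $\Fr^m$ is the finite group scheme
\[ F[m]=\Spec k[T]/(T_1^{p^m},\dots,T_e^{p^m}). \]
For $m,j\geq1$ we have an exact sequence
\begin{equation}\label{frobseq}
1\longrightarrow F[j]\longrightarrow F[m+j]\xrightarrow{\ \Fr^j\ } F^{(p^j)}[m]\longrightarrow 1,
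\end{equation}
in which the quotient has coordinates $T_i^{p^j}$.

\begin{de}
An \emph{$F[m]$-derivation} on a field $K$ is a right action of $F[m]$ on $\Spec K$ over $k$. In other words, it is a $k$-algebra map
\[ \rho\colon K\to K[T]/(T_1^{p^m},\dots,T_e^{p^m}),\qquad \rho(a)=\sum_i D_i(a)T^i, \]
such that $D_0=\id$ and $\sum_{i,j} D_iD_j(a)X^iY^j=\sum_n D_n(a)F(X,Y)^n$ modulo the $p^m$-th powers of the variables. An \emph{$F$-derivation} is a compatible family of $F[m]$-derivations for all $m$. We call $\rho$ \emph{integrable} if it belongs to such a family.
\end{de}

The \emph{constants} of $\rho$ form the subfield $C=\{a\in K\mid\rho(a)=a\}$. It contains $K^{p^m}$.

\subsection{Free derivations}

The stabilizer of the tautological $K$-point of $\Spec K$ is a subgroup scheme of $F[m]_K$. We say that $\rho$ is \emph{free} if this stabilizer is trivial. The stabilizer is infinitesimal, and its Lie algebra is the space of $K$-linear relations among the $e$ first order components of $\rho$. Hence $\rho$ is free if and only if these components are linearly independent. In particular, every expansion of a free derivation is free. If $\rho$ is free, then $\Spec K$ is an $F[m]$-torsor over $C$ \cite[Exp.\ V, 4.1]{SGA3}, and $[K:C]=p^{me}$.

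\begin{lem}\label{present}
Let $\Spec R$ be an $F[m]$-torsor over a field $C$, and put $q=p^m$. There are $y_1,\dots,y_e\in R$ and $c_1,\dots,c_e\in C$ such that
\[ R=C[y_1,\dots,y_e]/(y_1^q-c_1,\dots,y_e^q-c_e),\qquad R^{F[1]}=C[y_1^p,\dots,y_e^p]. \]
\end{lem}

\begin{proof}
Over an algebraic closure of $C$, the algebra $R$ becomes the coordinate ring of $F[m]$. So $R$ is local and $\Omega_{R/C}$ is free of rank $e$. Choose $y_i$ whose differentials form a basis. They generate $R$, as one checks over the algebraic closure. The $y_i^q$ are invariant under $F[m]$, and the $y_i^p$ under $F[1]$. Both equalities follow by comparing dimensions.
\end{proof}

\section{Descent theory}\label{descent}

\subsection{Expansions and lifts}

Let $\rho$ be a free $F[m]$-derivation on $K$ with constants $C$. Raising to the power $p^j$ is an isomorphism of $K/C$ onto $K^{p^j}/C^{p^j}$. It makes $K^{p^j}$ into an $F^{(p^j)}[m]$-torsor over $C^{p^j}$, with action
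\begin{equation}\label{twistaction}
a^{p^j}\longmapsto\sum_i D_i(a)^{p^j}T^{p^ji}.
\end{equation}
We denote its class by $\xi_j\in H^1(C^{p^j},F^{(p^j)}[m])$.

\begin{prop}\label{key}\
\begin{enumerate}[label = \textup{\alph*)}]
\item \label{keya} If $\xi_1$ lifts to $H^1(C^p,F[m+1])$, then $\rho$ expands to an $F[m+1]$-derivation on $K$.
\item \label{keyb} Assume that $[K:K^p]=p^e$. If $\rho$ expands to an $F[m+j]$-derivation on $K$, then $\xi_j$ lifts to $H^1(C^{p^j},F[m+j])$.
\end{enumerate}
\end{prop}

\begin{proof}
a) Put $q=p^m$. Let $\Spec R$ be an $F[m+1]$-torsor over $C^p$ with an equivariant identification $R^{F[1]}=K^p$. By Lemma \ref{present},
\[ R=C^p[y_1,\dots,y_e]/(y_i^{pq}-b_i),\qquad K^p=C^p[y_1^p,\dots,y_e^p]. \]
There are unique $x_i\in K$ with $x_i^p=y_i^p$. Then $K=C[x_1,\dots,x_e]$. The elements $c_i=x_i^q$ lie in $C$ and satisfy $c_i^p=b_i$. They are $p$-independent in $C$, since otherwise $[K:C]<q^e$.

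Complete them to a $p$-basis $\{c_1,\dots,c_e\}\sqcup B$ of $C$, and set $C'=C^p(B)$. Then $K=C'[x_1,\dots,x_e]$ has degree $(pq)^e$ over $C'$. Therefore $y_i\mapsto x_i$ defines an isomorphism
\[ R\otimes_{C^p}C'\simeq K, \]
which is the identity on $K^p$. We transport the action on the left side to an $F[m+1]$-derivation $\rho'=\sum D'_iT^i$ on $K$. On $K^p$ it is given by \eqref{twistaction} with $j=1$. For $a\in K$ we thus have
\[ \sum_i D_i'(a)^pT^{pi}=\rho'(a)^p=\rho'(a^p)=\sum_i D_i(a)^pT^{pi}, \]
where $i$ runs over the multi-indices with all entries less than $q$. Hence $D'_i=D_i$ for these $i$.

b) The invariants of $F[n]$ in $K$, for $n\le m+j$, contain $K^{p^n}$ and have index $p^{ne}$. By hypothesis they therefore equal $K^{p^n}$. So $K$ is an $F[m+j]$-torsor over $C^{p^j}$, and its quotient by $F[j]$ is $K^{p^j}$. The action on this quotient is \eqref{twistaction}.
\end{proof}

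\subsection{The lifting property}

For a field $C$ we put $H^1(C,F)=\varinjlim_m H^1(C,F[m])$, the limit being taken along the inclusions $F[m]\subset F[m+1]$.

\begin{de}
We say that $F$ has the \emph{lifting property} if the map
\[ \Fr_*\colon H^1(C,F)\to H^1(C,F^{(p)}) \]
is surjective for every field $C$.
\end{de}

\begin{thm}\label{criterion}
If $F$ has the lifting property, then every free $F[m]$-derivation on a field is integrable.
\end{thm}

\begin{proof}
Let $P$ be an $F^{(p)}[m]$-torsor over a field. By hypothesis there are $n\geq m$ and an $F[n+1]$-torsor $P'$ such that $P'/F[1]$ is the $F^{(p)}[n]$-torsor induced by $P$. Then $P$ is a closed subscheme of $P'/F[1]$. Its inverse image in $P'$ is an $F[m+1]$-torsor lifting $P$. By Proposition \ref{key}\,\ref{keya}, every free $F[m]$-derivation expands to an $F[m+1]$-derivation. The latter is free again, and we conclude by induction.
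\end{proof}

\section{Commutative formal groups}

\subsection{The multiplicative part}

Let $F$ be commutative. As $k$ is perfect, there is a canonical decomposition $F=F_u\times F_t$, where the $F_u[m]$ are unipotent and $F_t$ becomes isomorphic to some $\widehat\BG_m^r$ over $\bar k$; see \cite[IV \S3]{DG}. The group $\Gal(\bar k/k)$ acts continuously on
\[ X(F)=\Hom(F_{\bar k},\widehat\BG_m)\simeq\Z_p^r. \]

\begin{thm}\label{comm}
Assume that $\Gal(\bar k/k)$ acts on $X(F)$ through a finite group of order prime to $p$. Then $F$ has the lifting property. In particular, every free $F[m]$-derivation on a field is integrable.
\end{thm}

\begin{proof}
By \eqref{frobseq}, the obstruction to lifting a class of $H^1(C,F^{(p)}[m])$ lies in $H^2(C,F[1])$. We may treat the two factors of $F$ separately.

The group $F_u[1]$ is a successive extension of copies of $\alpha_p$. We have $H^2(C,\alpha_p)=0$, because $\alpha_p$ is the kernel of Frobenius on $\BG_a$. So there is no obstruction for $F_u$.

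The group $F_t$ splits over a Galois extension $C_1/C$ of degree prime to $p$. By Kummer theory, the map on $H^1$ over $C_1$ is a product of copies of the surjection $C_1^\times/C_1^{\times p^{m+1}}\to C_1^\times/C_1^{\times p^m}$. The obstruction thus vanishes over $C_1$, so it is killed by $[C_1:C]$. It is also killed by $p$, hence it is zero.
\end{proof}

\subsection{The question of Hoffmann and Kowalski}

A one-dimensional law $F$ over $k$ is commutative. It is unipotent unless its height is one. In height one we have $X(F)\simeq\Z_p$, and the Galois action is given by a character $\chi_F\colon\Gal(\bar k/k)\to\Z_p^\times$. In the next theorem we make no assumption of freeness.

\begin{thm}\label{dimone}
For a one-dimensional formal group law $F$ over $k$, the following are equivalent.
\begin{enumerate}[label = \textup{\alph*)}]
\item For all $m$, every $F[m]$-derivation on a field is integrable.
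\item For all finite extensions $k_1/k$, every $F[1]$-derivation on $k_1(t)$ is integrable.
\item Either the height of $F$ is different from one, or $\chi_F^{p-1}=1$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly a) implies b). Assume c), and let $\rho$ be an $F[m]$-derivation on $K$. The only subgroup schemes of $F[m]_K$ are the $F[j]_K$, $0 \le j \le m$, so one of them is the stabilizer. If $j=m$, then $\rho$ is trivial and there is nothing to prove. Otherwise $\rho$ comes from a free $F^{(p^j)}[m-j]$-derivation. The law $F^{(p^j)}$ also satisfies c). By Theorem \ref{comm}, this derivation expands to an $F^{(p^j)}$-derivation. Composing with $\Fr^j$ gives the required expansion of $\rho$.

Assume b), and suppose that $F$ has height one. Put $X=X(F)$, and let $k_1$ be the extension cut out by $\chi_F$ modulo $p$. Its degree divides $p-1$. A generator $x$ of $X$ gives an isomorphism $F[1]_{k_1}\simeq\mu_p$. Let $\mu_p$ act on $k_1(t)$ by scaling $t$. This $F[1]$-derivation is free, and by hypothesis it expands to every level $m$. The expansion is $k_1$-linear, as $k_1$ is perfect.

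Over $\bar k$, the action of $F[m]$ is a grading of $\bar k(t)$ by $X/p^mX$. The component of degree zero is $\bar k(t^{p^m})$, and every component is a line over it. The order of vanishing at $t=0$ therefore defines a homomorphism
\[ v\colon X/p^mX\longrightarrow\Z/p^m\Z, \]
which is invariant under $\Gal(\bar k/k_1)$. The component of degree $x$ lies in $t\,\bar k(t^p)$. Thus $v(x)\equiv1$ modulo $p$, and $v$ is bijective. It follows that $\Gal(\bar k/k_1)$ acts trivially on $X/p^mX$ for every $m$. Hence $\chi_F^{p-1}=1$.
\end{proof}

\begin{ex}
The law \eqref{circle} is that of the norm one torus of $\F_4/\F_2$. Its character sends Frobenius to $-1$, which is nontrivial modulo $4$. This accounts for the failure at level two that we found in the Introduction.
\end{ex}

\begin{cor}
Let $F$ be the formal group of an elliptic curve over a finite field $k$. All $F[m]$-derivations on fields are integrable if and only if the curve is supersingular.
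\end{cor}

\begin{proof}
A supersingular curve has height two. For an ordinary curve, $\chi_F$ sends Frobenius to the unit root of the Weil polynomial. This number has complex absolute value $|k|^{1/2}$, so it is not a root of unity.
\end{proof}

\section{Applications to algebraic groups}

\subsection{Torsion primes}

From now on $k$ is algebraically closed. Let $\BG$ be a smooth connected algebraic $k$-group of dimension $e$, with formal group $\widehat\BG$ and Frobenius kernels $\BG[m]=\widehat\BG[m]$. Chevalley's theorem gives an exact sequence
\[ 1\longrightarrow\BL\longrightarrow\BG\longrightarrow\BA\longrightarrow1, \]
where $\BL$ is smooth, connected and linear, and $\BA$ is an abelian variety. Let $\overline\BL$ be the quotient of $\BL$ by its unipotent radical. We denote its Weyl group by $W$, its adjoint group by $\Gad$, and its variety of Borel subgroups by $\cB$. As $\BG$ is connected, its action on $\overline\BL$ by conjugation defines a homomorphism $\pi\colon\BG\to\Gad$.

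The \emph{torsion primes} of $\BG$ are by definition those of $\overline\BL$ \cite{St}. They are the primes that divide the order of the fundamental group of the derived group of $\overline\BL$, together with the following primes for each simple factor:
\[ 2 \ \text{ for } B_n\ (n\geq3),\ D_n\ (n\geq4),\ G_2;\qquad 2,3\ \text{ for } F_4,E_6,E_7;\qquad 2,3,5\ \text{ for } E_8. \]

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}[label = \textup{\alph*)}]
\item The characteristic $p$ is not a torsion prime of $\BG$.
\item The formal group $\widehat\BG$ has the lifting property.
\item For all $m$, every free $\BG[m]$-derivation on a field is integrable.
\item Every free $\BG[1]$-derivation on a field is integrable.
\end{enumerate}
If $\BG$ is linear, they are also equivalent to the following.
\begin{enumerate}[resume, label = \textup{\alph*)}]
\item For all $m$, every field $K$ with a free $\BG[m]$-derivation admits a $\BG[m]$-equivariant $k$-embedding $k(\BG)\to K$, where $\BG[m]$ acts on $\BG$ by right translations.
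\end{enumerate}
\end{thm}

We prove this in Section \ref{proofmain}, once we have understood how Frobenius acts on torsors. Reductive groups will be given their split $\F_p$-structure, so that $\Fr$ becomes an endomorphism. We shall often use that split tori and smooth connected unipotent $k$-groups have no nontrivial torsors over fields. We shall also use that a torsor under a reductive group reduces to the normalizer of a maximal torus, which follows from the existence of maximal tori over any field \cite[Exp.\ XIV, 1.1]{SGA3}.

\subsection{Torsors killed by Frobenius}

The argument for the first lemma is that of \cite{CGR}. The point is to keep the finite subgroup \'etale even when $p$ divides $|W|$.

\begin{lem}\label{finite}
Let $\BG$ be simple and simply connected, and suppose that $p$ is not a torsion prime of $\BG$. Then every $\BG$-torsor over a field $C$ is induced from a finite subgroup of $\BG(\overline\F_p)$, viewed as a constant group scheme.
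\end{lem}

\begin{proof}
In types $A$ and $C$ all torsors are trivial. In the other types $p$ is odd. Torsors of type $G_2$ correspond to octonion algebras, and the Cayley-Dickson construction shows that they come from a subgroup $(\Z/2\Z)^3$ of $\BG(\F_p)$ \cite[\S33]{KMRT}. We exclude these three types from now on.

Let $\BT$ be a split maximal torus, with normalizer $\BN$ and cocharacter lattice $Y$. Let $W_p$ be a Sylow $p$-subgroup of $W$. We claim that $Y_{(p)}=Y\otimes\Z_{(p)}$ is a direct summand of a permutation $\Z_{(p)}[W_p]$-module. This is clear if $W_p=1$. In types $B_n$ and $D_n$ we have $Y_{(p)}=\Z_{(p)}^n$, and we may take $W_p$ inside the symmetric group. The remaining cases are
\[ (E_6,5),\quad (E_7,5),\quad (E_7,7),\quad (E_8,7). \]
Here $W_p$ has order $p$. We may take it inside the Weyl group of a subsystem of type $D_5$, $D_6$, $A_7$, $D_8$, respectively. The root lattice of this subsystem has discriminant prime to $p$. After localization it is therefore an orthogonal summand of $Y_{(p)}$, with a complement on which $W_p$ acts trivially. It is also a summand of the standard permutation module. This proves the claim.

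Let $P$ be a $W$-torsor over $C$, and let ${}_P\BT$ be the twisted torus. After a separable extension of degree prime to $p$, the Galois action on $Y$ factors through $W_p$. Over this extension the $p$-primary part of the first cohomology of ${}_P\BT$ vanishes, by the claim and Hilbert's Theorem 90. Hence $H^1(C,{}_P\BT)$ is a torsion group without $p$-torsion.

By \cite{Ti} there is a subgroup $\widetilde W\subset\BN(\F_p)$ that maps onto $W$, with kernel contained in the $2$-torsion of $\BT$. For $n$ even and prime to $p$, let $S_n\subset\BG(\overline\F_p)$ be the finite group generated by $\widetilde W$ and the $n$-torsion of $\BT$. The $n$-th power map identifies $\BN/S_n$ with $\BT$, and $\BN$ acts on it by affine transformations whose linear parts are given by $W$.

Reduce the given torsor to an $\BN$-torsor $Q$, and put $P=Q/\BT$. Then $Q/S_n$ is a torsor under ${}_P\BT$. Its class $c_n$ satisfies $c_{2d}=d\,c_2$. If $d$ is the order of $c_2$, then $d$ is prime to $p$ and $Q/S_{2d}$ has a rational point. So $Q$ reduces to $S_{2d}$.
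\end{proof}

\begin{prop}\label{killed}
Let $\BG$ be linear, and suppose that $p$ is not a torsion prime of $\BG$. Let $E$ be a $\BG$-torsor over a field $C$. If $\Fr^m_*E$ is trivial for some $m$, then $E$ is trivial.
\end{prop}

\begin{proof}
Suppose first that $\BG$ is simple and simply connected. By Lemma \ref{finite}, $E$ is induced from a subgroup of $\BG(\F_{p^N})$ for some $N\geq m$. Since $\Fr^N$ fixes this subgroup, $E\simeq\Fr^N_*E$ is trivial. The case of a simply connected semisimple group follows by taking products.

Let $\BG=\widetilde\BG/\mu$ be semisimple, with $\widetilde\BG$ simply connected. The order of $\mu$ is prime to $p$, so Frobenius is an isomorphism on $\mu$. The class of $E$ in $H^2(C,\mu)$ is therefore zero, and $E$ lifts to a $\widetilde\BG$-torsor $\widetilde E$. The torsor $\Fr^m_*\widetilde E$ is induced from $\mu$. It is trivial because $\mu$ lies in a split torus. Hence $\widetilde E$ and $E$ are trivial.

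Let $\BG$ be reductive, with derived group $\BG'$. As $\BG/\BG'$ is a split torus, $E$ reduces to a $\BG'$-torsor $E'$. A split maximal torus of $\BG$ meets $\BG'$ in a split torus, so $\BG(C)\to(\BG/\BG')(C)$ is onto. Thus $H^1(C,\BG')\to H^1(C,\BG)$ has trivial kernel. It follows that $\Fr^m_*E'$ is trivial, and so is $E'$.

In general, the reductive case shows that $E$ reduces to the unipotent radical of $\BG$. Hence $E$ is trivial.
\end{proof}

Over suitable fields, a fixed power of Frobenius kills all torsors.

\begin{lem}\label{prop}
Let $p^a$ be the order of a Sylow $p$-subgroup $W_p$ of $W$. Let $C$ be a field whose absolute Galois group is a pro-$p$ group. Then $\Fr^a_*E$ is trivial for every $\Gad$-torsor $E$ over $C$.
\end{lem}

\begin{proof}
Let $\BT$ be a split maximal torus of $\Gad$. Since the Galois group is pro-$p$, the torsor $E$ reduces to the inverse image of $W_p$ in the normalizer of $\BT$. The group $\BT(\overline\F_p)$ is uniquely $p$-divisible. So this inverse image is a semidirect product $\BT\rtimes W_p$ with $W_p\subset\Gad(\overline\F_p)$.

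Let $Q$ be the reduction and put $P=Q/\BT$. The class of $Q/W_p$ in $H^1(C,{}_P\BT)$ is killed by $p^a$, because ${}_P\BT$ splits over an extension of degree dividing $p^a$. Now $\Fr^a$ is the $p^a$-th power map on $\BT$. Hence $\Fr^a_*E$ reduces to the finite $p$-group $\Fr^a(W_p)$. This group lies in some $\Gad(\F_q)$. By Sylow's theorem it lies in the unipotent radical of a Borel subgroup, and the lemma follows.
\end{proof}

\subsection{A free derivation at a torsion prime}

In this section we assume that $p$ is a torsion prime of $\BG$, and we put $d=\dim\BL$. We use the following theorem of Steinberg \cite[Theorem 2.28]{St}. If $p$ is a torsion prime of a connected complex reductive group, then that group has an elementary abelian $p$-subgroup that is contained in no torus.

\begin{lem}\label{nontoral}
There are a subgroup scheme $\BM\simeq\mu_p^r$ of $\BL$, with $r\leq d$, and a unipotent element $n\in\BL(k)$ centralizing $\BM$, such that $n$ preserves no connected component of the fixed point scheme $\cB^{\BM}$.
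\end{lem}

\begin{proof}
Let $\BT$ be a maximal torus of $\BL$, which we identify with its image in $\overline\BL$, and let $Y$ be its cocharacter lattice. Consider the complex group with the root datum of $\overline\BL$. Choose in it a minimal non-toral elementary abelian $p$-subgroup. Up to conjugacy this subgroup is generated by $\Lambda\otimes\mu_p(\mathbb C)$, for a subspace $\Lambda\subset Y/pY$, and by one further element. That element lies in the centralizer of $\Lambda\otimes\mu_p(\mathbb C)$. It does not lie in the identity component, since otherwise the whole subgroup would be toral.

The component group of this centralizer is $W_\Lambda/W(\Phi_\Lambda)$. Here $W_\Lambda$ is the pointwise stabilizer of $\Lambda$, and $\Phi_\Lambda$ is the set of roots that vanish on $\Lambda$ modulo $p$. So there is an element $w\in W_\Lambda$ of $p$-power order that is not in $W(\Phi_\Lambda)$.

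We return to characteristic $p$ and put $\BM=\Lambda\otimes\mu_p\subset\BT$. Lift $w$ to the normalizer of $\BT$ in $\BL(k)$, and let $n$ be the unipotent part of the lift. Then $n$ still lifts $w$, so it centralizes $\BM$. Let $\BZ$ be the centralizer of $\BM$ in $\overline\BL$. It is smooth, and $\BZ^\circ$ is reductive with root system $\Phi_\Lambda$ \cite[A.8.10, A.8.12]{CGP}. Thus the image $\bar n$ of $n$ lies in $\BZ$ but not in $\BZ^\circ$.

Let $\BB$ be a Borel subgroup of $\overline\BL$ containing $\BM$. As $\BM$ is linearly reductive, $\cB^{\BM}$ is smooth, and its tangent space at $\BB$ is
\[ (\Lie\overline\BL/\Lie\BB)^{\BM}=\Lie\BZ/(\Lie\BB)^{\BM}. \]
So the orbits of $\BZ^\circ$ in $\cB^{\BM}$ are open, and they are its connected components. If $n$ preserved the component of $\BB$, we would have $\bar n\in\BZ^\circ(k)\cdot(\BZ\cap\BB)(k)$. But $\BM$ lies in a maximal torus of $\BB$ \cite[IV \S2, 3.5]{DG}. Hence $\BZ\cap\BB$ is the product of this torus and some root groups, and it is connected. This would give $\bar n\in\BZ^\circ$, a contradiction.
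\end{proof}

\begin{prop}\label{bad}
There is a field $K$ with a free $\BG[1]$-derivation and with the following properties.
\begin{enumerate}[label = \textup{\alph*)}]
\item We have $[K:K^p]=p^e$, so that the field of constants is $C=K^p$.
\item The absolute Galois group of $C$ is a pro-$p$ group.
\item If $E$ is the $\BG$-torsor over $C$ induced by $\Spec K$, then $\pi_*E$ is nontrivial.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The field.} The map $\BG\to\BA$ is smooth and surjective. So the generic point of $\BA$ lifts to a point $y\in\BG(k')$ over a finite separable extension $k'$ of $k(\BA)$. Let $b_1,\dots,b_{e-d}$ be a $p$-basis of $k'$. If $\BG$ is linear, simply take $k'=k$ and $y=1$.

Let $s$ be an indeterminate and put $k''=k'(s^{1/p^\infty})$. This field has the same $p$-basis as $k'$, and it has an Artin-Schreier extension of degree $p$. Absolute Galois groups in characteristic $p$ are torsion free, so that of $k''^p$ contains a closed subgroup isomorphic to $\Z_p$. Let $k_0$ be its fixed field in a separable closure of $k''^p$. Order $\Gamma=\Z_{(p)}^d$ lexicographically, with standard basis $\gamma_1,\dots,\gamma_d$. Consider the fields of Hahn series
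\[ C=k_0(\!(t^\Gamma)\!),\qquad K=C^{1/p}=k_0^{1/p}(\!(t^{\Gamma/p})\!). \]
Then $K$ contains $k'$. The $b_i$ together with the $x_j=t^{\gamma_j/p}$ form a $p$-basis of $K$, which gives $[K:K^p]=p^e$. The field $C$ is henselian, its residue field has Galois group $\Z_p$, and its value group is divisible by all primes other than $p$. This gives b).

\emph{The torsor.} Take $\BM$ and $n$ from Lemma \ref{nontoral}, and put $\BH=\BM\times\langle n\rangle$. Let $k_1/k_0$ be cyclic with Galois group $\langle n\rangle$. Put $\Gamma'=\Gamma+\sum_{j\leq r}\Z\gamma_j/p$ and
\[ R=C(x_1,\dots,x_r)\otimes_{k_0}k_1=k_1(\!(t^{\Gamma'})\!). \]
We let $\BM$ scale $x_1,\dots,x_r$, and we let $\langle n\rangle$ act on $k_1$. Then $\Spec R$ is an $\BH$-torsor over $C$. Let $E_\BL$ and $E$ be the induced torsors under $\BL$ and $\BG$.

Suppose that $\pi_*E$ is trivial. Then the twist of $\cB$ by $E$ has a rational point, that is, there is an $\BH$-equivariant morphism $\Spec R\to\cB$. The action of $\BH$ preserves the valuation ring of $R$ and its maximal ideal. Since $\cB$ is proper, the morphism extends to the valuation ring. The extension is equivariant, because $\cB$ is separated and $\BH$ is flat. At the closed point we obtain an equivariant morphism $\Spec k_1\to\cB$. As $\BM$ acts trivially on $k_1$, it lands in $\cB^{\BM}$. The connected component that contains its image is preserved by $n$, contrary to Lemma \ref{nontoral}. So $\pi_*E$ is nontrivial.

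On the other hand, Frobenius kills $\BM$. Thus $\Fr_*E_\BL$ is induced from a cyclic group generated by a unipotent element. Such an element lies in the unipotent radical of a Borel subgroup, so $\Fr_*E_\BL$ is trivial. Since $\Fr_*E_\BL$ is the Frobenius twist of the $C$-scheme $E_\BL$, there is a point $\sigma_0\in E_\BL(K)$.

\emph{The derivation.} For $\sigma\in E(K)$ and $\partial\in\Der_C(K)$, write the tangent vector $\partial\sigma$ as $\sigma\cdot\omega_\sigma(\partial)$ with $\omega_\sigma(\partial)\in\Lie\BG\otimes_kK$. For $g\in\BG(K)$ we have
\begin{equation}\label{gauge}
\omega_{\sigma g}(\partial)=\Ad(g)^{-1}\omega_\sigma(\partial)+g^{-1}\partial g.
\end{equation}
We look for a point $\sigma$ at which the $K$-linear map $\omega_\sigma$ is bijective. Let $\partial'_i$ and $\partial_j$ be the derivations dual to the $p$-basis formed by the $b_i$ and the $x_j$.

The variety $\BL$ is rational. Identify an open subset of it with an open subset of affine $d$-space, and let $h=(h_1,\dots,h_d)$ be a $K$-point of this subset. Use the coordinate vector fields at $h$ as a basis of $\Lie\BL\otimes_k K$. By \eqref{gauge}, the vectors $\omega_{\sigma_0h}(\partial_j)$ then have matrix $(m_{ij}(h)+\partial_jh_i)$, where the $m_{ij}$ are regular functions with coefficients in $K$. Take
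\[ h_i=u_i+\sum_j\lambda_{ij}x_j,\qquad u_i,\lambda_{ij}\in C, \]
so that $\partial_jh_i=\lambda_{ij}$. The function $\det(m_{ij}(h)+\lambda_{ij})$ of $(h,\lambda)$ is not zero, and $(u,\lambda)\mapsto(h,\lambda)$ is a linear change of variables over $K$. As $C$ is infinite, we may choose $h$ so that the $\omega_{\sigma_0h}(\partial_j)$ form a basis of $\Lie\BL\otimes_k K$.

Put $\sigma=\sigma_0hy$. Since $\partial_jy=0$, the $\omega_\sigma(\partial_j)$ again form a basis of $\Lie\BL\otimes_k K$. The images of the $\omega_\sigma(\partial_i')$ in $\Lie\BA\otimes_k K$ are those of the $y^{-1}\partial'_iy$. They form a basis, because $k'$ is separable algebraic over $k(\BA)$. So $\omega_\sigma$ is bijective.

Since $K^p=C$, the image of $\sigma$ in $E/\BG[1]$ is a $C$-point. The fibre over this point is a $\BG[1]$-torsor $\Spec R_1$ that induces $E$, and $\sigma$ gives a map $R_1\to K$. Its image is a subfield $K'$ containing $C$. We have $\Omega_{K/K'}=0$, because $\omega_\sigma$ is injective. Hence $K'=K$. Both $R_1$ and $K$ have degree $p^e$ over $C$, so $R_1\simeq K$. This gives the required derivation.
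\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

\begin{proof}[Proof that \textup{a)} implies \textup{b)}]
Suppose first that $\BG$ is linear. Let $P$ be a $\BG^{(p)}[m]$-torsor over $C$. The $\BG^{(p)}$-torsor that it induces is killed by $\Fr^m$, so it is trivial by Proposition \ref{killed}. This means that $P$ is the fibre of $\Fr^m\colon\BG^{(p)}\to\BG^{(p^{m+1})}$ over some $C$-point. The fibre of $\Fr^{m+1}\colon\BG\to\BG^{(p^{m+1})}$ over the same point lifts $P$.

In general, $\BG$ has a central semi-abelian subgroup $\BZ$ that maps onto $\BA$, namely its largest anti-affine subgroup \cite[Prop.\ 2.2 and Sec.\ 3]{Br}. We claim that $H^1(C,\widehat\BZ)\to H^1(C,\widehat\BA)$ is onto. Let $\BA_1$ be the quotient of $\BZ$ by its maximal torus. The map $\widehat\BZ\to\widehat\BA_1$ has a section. Indeed, it is an isomorphism on unipotent parts, and on multiplicative parts it corresponds to a split injection of $\Z_p$-lattices. Next, $\BA_1\to\BA$ is an isogeny, so the kernel of $\widehat\BA_1\to\widehat\BA$ is killed by some $\Fr^j$. It follows that $\Fr^j\colon\widehat\BA^{(p^{-j})}\to\widehat\BA$ factors through $\widehat\BA_1$, hence through $\widehat\BZ$. This Frobenius map is surjective on $H^1$ by Theorem \ref{comm}, which proves the claim.

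As $\BZ$ is central, the group $H^1(C,\widehat\BZ)$ acts on $H^1(C,\widehat\BG)$. The sequence $1\to\BL[m]\to\BG[m]\to\BA[m]\to1$ is exact for all $m$. By the claim, every class in $H^1(C,\widehat\BG)$ therefore has the form $z\cdot\eta$, where $z\in H^1(C,\widehat\BZ)$ and $\eta$ comes from $H^1(C,\widehat\BL)$. Apply this to a class in $H^1(C,\widehat\BG^{(p)})$. Then $z$ lifts through Frobenius by Theorem \ref{comm}, and $\eta$ lifts by the linear case. So $z\cdot\eta$ lifts.
\end{proof}

\begin{proof}[End of the proof]
Theorem \ref{criterion} shows that b) implies c), and c) contains d).

Suppose that a) fails, and take $K$, $C$ and $E$ from Proposition \ref{bad}. Let $a$ be as in Lemma \ref{prop}. Assume that the derivation expands to a $\BG[1+a]$-derivation. By Proposition \ref{key}\,\ref{keyb}, the class $\xi_a$ is the image under $\Fr^a_*$ of a $\BG[1+a]$-torsor over $C^{p^a}$. By Lemma \ref{prop}, the $\Gad^{(p^a)}$-torsor induced by $\xi_a$ is then trivial. But this torsor is obtained from $\pi_*E$ by transport of structure along the isomorphism $C\simeq C^{p^a}$, and $\pi_*E$ is nontrivial. So the derivation is not integrable, and d) fails. Moreover, a $\BG[1]$-equivariant morphism $\Spec K\to\BG$ would trivialize $E$. So e) fails as well.

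Finally, let $\BG$ be linear and assume a). Let $K$ carry a free $\BG[m]$-derivation. The induced $\BG$-torsor is trivial by Proposition \ref{killed}, and a trivialization gives a $\BG[m]$-equivariant morphism $\Spec K\to\BG$. The schematic image of this morphism is an integral subvariety stable under $\BG[1]$. Its tangent space at a smooth point thus has dimension $e$, so it is all of $\BG$. The morphism is therefore dominant, and e) holds.
\end{proof}

\begin{ex}
Matsumura's theorem holds for free derivations, in every characteristic, when $\BG$ is solvable, an abelian variety, $\mathbf{GL}_n$, $\mathbf{SL}_n$ or $\mathbf{Sp}_{2n}$. It holds for $\mathbf{PGL}_n$ exactly when $p$ does not divide $n$, for $\mathbf{SO}_n$ with $n\geq3$ exactly when $p$ is odd, and for $E_8$ exactly when $p\geq7$.
\end{ex}

\end{document}
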